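\documentclass{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\frk}{\mathfrak}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\usepackage{hyperref}
\begin{document}

\title[Hadamard's Problem for Symmetric Space-times]{Hadamard's Problem for Symmetric Space-times with Monopoles and Huygens Operators over Kepler Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Lorentzian locally symmetric space, and let each of its semisimple factors carry a monopole, possibly of charge zero. Denote by $D$ the resulting connection and by $L$ the wave operator $g^{ab}D_aD_b+c$, where $c$ is a constant.

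We determine, in every dimension, exactly when $L$ satisfies Huygens' principle. Apart from the spaces of constant curvature and the spaces with even root multiplicities, the answer consists of two explicit series of products of rank one spaces. For example, the plain wave equation on $\AdS_{n+1}\times\bb{CP}^n$, scaled to have zero scalar curvature, satisfies the principle precisely for odd $n$. The conformal algebras of euclidean Jordan algebras are then used to deform some of these products. This yields, in each even dimension from eight on, self-adjoint Huygens operators which depend on arbitrary functions and whose metrics are conformal neither to plane waves nor to symmetric spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A wave equation satisfies Huygens' principle if a sharp signal leaves no tail behind its front. In 1923 Hadamard \cite{Hadamard} asked for all second order equations with this property. His problem is still open; see Refs. \cite{Gunther88, BSW} for its history. In Minkowski space the first non-trivial examples were found by Stellmacher \cite{Stellmacher}, and the first curved ones are the plane waves of G\"unther \cite{Gunther65}.

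Symmetric spaces have been the other main source of examples. The spaces of constant curvature are well understood \cite{LP, Helgason84, SS}. So are the products of the time axis with a Riemannian symmetric space, where the principle holds, after a shift of the Laplacian, if that space has odd dimension at least three and even root multiplicities \cite{OS, Helgason92, BOS, CV}. These results might suggest that an odd multiplicity always produces a tail unless the metric is conformally flat. However, following up a candidate discussed in Ref. \cite{Chu}, Czapor and McLenaghan \cite{CM} found non-self-adjoint Huygens operators on a product of two surfaces of constant curvature. To our knowledge, Hadamard's problem has remained unsolved for symmetric space-times of dimension greater than four, even for the operators $\Box+c$.

We solve it here, with monopole fields allowed, by means of an idea from Meng's work on the MICZ-Kepler problems \cite{meng13, meng07}. There a quadratic relation among the gauge generators turns the square of the field into a scalar $Q$. Once a potential proportional to $Q$ is added, the function $X=r\pi^2+Q/r$ becomes a generator of a conformal algebra.

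For us the consequence is the following. On a rank one space with a monopole, the radial Laplacian takes the form $X-S^2$, where $S$ is a dilation. On a product of two such spaces with opposite curvatures, the two terms $S^2$ cancel on functions of a suitable homogeneity. The elementary solution is then a Gauss hypergeometric function, and one can read off whether it has a tail. The rest of the conformal algebra carries this solution over to space-times which are no longer symmetric.

\vskip 10pt
In section \ref{huygens} we recall Hadamard's criterion. In section \ref{symmetric} we describe the {\bf monopoles} on a symmetric space-time and derive necessary conditions from the poles of the Hadamard coefficients. In section \ref{rankone} we treat the rank one spaces and their products. Section \ref{classification} contains our main result, the classification. In the last section we deform the examples over {\bf Kepler cones}, and write down the metrics and the operators explicitly. We do not claim a solution of Hadamard's problem for general metrics, or for non-constant $c$.

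\section{Huygens operators}\label{huygens}
Everything in this article is local and real analytic. Let $g$ be a metric of signature $(-,+,\ldots,+)$ on an $N$-manifold, $D$ a connection on a complex vector bundle, and
$$L=g^{ab}D_aD_b+c .$$
For the trivial connection we write $\Box$ in place of $g^{ab}D_aD_b$. One calls $L$ a {\bf Huygens operator} if its retarded and advanced fundamental solutions are supported on light cones. This forces $N$ to be even and at least four, so throughout
$$N=2j+2,\qquad j\ge 1 .$$

Fix a point $o$, use normal coordinates $H\in T_oM$, and trivialize the bundle by parallel transport along the geodesics from $o$. Let $\Gamma=g_o(H,H)$, let $J$ be the volume density and $E$ the Euler vector field. The Hadamard coefficients, divided by the first one, are the analytic solutions of
\begin{equation}\label{transport}
w_0=1,\qquad (E+i)\,w_i=J^{1/2}L\big(J^{-1/2}w_{i-1}\big).
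\end{equation}
We call $w(t)=\sum w_it^i$ the {\bf Hadamard series}. The definition makes sense in any signature. It says that $t^{-N/2}e^{-\Gamma/4t}J^{-1/2}w(t)$ is a formal solution of $\partial_t=L$. Hence the Hadamard series of a product is the product of those of the factors.

\begin{Prop}[Hadamard; see Refs. \cite{Hadamard, Friedlander, Gunther88}]\label{criterion}
1) $L$ is a Huygens operator if and only if, for each $o$, the coefficient $w_j$ vanishes on the cone $\Gamma=0$.

2) Let $\sigma$, $U$, $Z$ be analytic near $o$, with $\sigma/\Gamma$ analytic and nowhere zero, and $U(o)$ invertible. Suppose that $L$ annihilates $U\sigma^{-j}+Z\log|\sigma|$. Then $w_j$ vanishes on the cone of $o$ if and only if $Z=0$.
\end{Prop}
A function as in part 2) is called an {\bf elementary solution}. Note that an analytic germ which vanishes on the real cone also vanishes on the complex cone.

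\begin{Lem}\label{gauss}
The equation
\begin{equation}\label{hyper}
z(1-z)f''+\big(j+1-(a+b+1)z\big)f'-abf=0
\end{equation}
has a solution $f=Uz^{-j}+Z\log |z|$ with $U$, $Z$ analytic at $0$ and $U(0)=1$. One has $Z=0$ if and only if $a$ or $b$ belongs to $\{1,\ldots,j\}$.
\end{Lem}
\begin{proof}
The operator sends $z^p$ to $p(p+j)z^{p-1}-(p+a)(p+b)z^p$, so the exponents at $0$ are $-j$ and $0$. The Frobenius series which starts with $z^{-j}$ is obstructed by a non-zero multiple of $\prod_{p=-j}^{-1}(p+a)(p+b)$.
\end{proof}

\section{Symmetric space-times and monopoles}\label{symmetric}
By the classification of Cahen and Wallach \cite{CW}, a Lorentzian locally symmetric space is locally a product
$$M=M_0\times M_1\times\cdots\times M_l$$
with exactly one Lorentzian factor. Here $M_0$ is flat (possibly a point), or is the product of a flat space and a symmetric plane wave. Each of the other factors is either an irreducible Riemannian symmetric space of compact or non-compact type, or a Lorentzian space of constant non-zero curvature. We call $M_1,\ldots,M_l$ the semisimple factors.

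Let $\frk a_i\subset T_oM_i$ be a Cartan subspace for $i\ge1$; in constant curvature this is a non-null line. Put
$$\frk a=T_oM_0\oplus\frk a_1\oplus\cdots\oplus\frk a_l,$$
and denote by $\la\,,\ra$ the complex bilinear form which $g$ induces on $\frk a_{\bb C}$ and on its dual. The roots $\alpha$ of the semisimple factors are viewed as linear forms on $\frk a_{\bb C}$, normalized so that the Jacobi operator of $H\in\frk a_i$ has the eigenvalues $\alpha(H)^2$. Thus $\la\alpha,\alpha\ra\ne 0$, and in constant curvature $\la\alpha,\alpha\ra$ is the curvature. We write $m_\alpha$ for the multiplicity, which is zero if $\alpha$ is not a root, and $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$. A root is {\bf long} if it has maximal length in its factor. We shall use the fact \cite[Ch. X]{Helgason78} that
\begin{equation}\label{araki}
\mbox{if $\beta$ and $2\beta$ are roots, then $m_\beta$ is even and $m_{2\beta}$ is odd.}
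\end{equation}

A {\bf monopole of charge $\mu$} on a semisimple factor is one of the following connections. Each comes with a number $Q$.
\begin{itemize}
\item[(a)] On a factor of constant curvature and dimension $2k\ge4$: the generalized Dirac monopole of Refs. \cite{meng07, meng13}. This is the Levi-Civita connection in the representation of $\frk{so}(2k,\bb C)$ with highest weight $(|\mu|,\ldots,|\mu|,\mu)$, where $\mu\in\frac12\bb Z$. Here $Q=\mu^2+(k-1)|\mu|$.
\item[(b)] On a hermitian factor with K\"ahler form $\omega$ and long root $\alpha$: a line bundle with curvature $\sqrt{-1}\,\mu\la\alpha,\alpha\ra\omega$. On a Lorentzian surface: a line bundle whose curvature is $\mu\la\alpha,\alpha\ra$ times the area form. Here $\mu\in\bb C$ is arbitrary and $Q=\mu^2$.
\item[(c)] On any factor: the trivial connection, with $\mu=Q=0$.
\end{itemize}
From now on $D$ is the tensor product of one monopole from each semisimple factor, and $c$ is a complex constant. Since complex charges are allowed in (b), real non-self-adjoint operators are included. In (a) and (b) the long roots have odd multiplicity.

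Put $Q_\alpha=Q$ if $\alpha$ is a long root of the factor in question, and $Q_\alpha=0$ otherwise. Define
\begin{equation}\label{c0}
c_0=-\la\rho,\rho\ra-\sum_{\alpha>0}Q_\alpha\la\alpha,\alpha\ra .
\end{equation}
The last sum plays the role of the potential $Q/r^2$ in the MICZ-Kepler problem.

\begin{Lem}\label{radial}
1) On a semisimple factor, $g^{ab}D_aD_b$ acts on the isotropy invariant scalar functions (times the identity matrix) as
$$\Box-\sum_{\alpha>0}Q_\alpha\la\alpha,\alpha\ra\tan^2\frac\alpha2 .$$

2) The coefficients $w_i$ of $L$ are scalar. On $\frk a$ they satisfy $(E+i)w_i=Tw_{i-1}$, where
\begin{align*}
T&=\Box_{\frk a}+\sum_{\alpha>0}\frac{m_\alpha}{\alpha}\,\partial_\alpha+\Omega+c-c_0,\\
\Omega&=\sum_{\alpha>0}\la\alpha,\alpha\ra\left[\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)}4\Big(\frac1{\alpha^2}-\frac1{\sin^2\alpha}\Big)-\frac{Q_\alpha}{\cos^2(\alpha/2)}\right].
\end{align*}
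Here $\Box_{\frk a}$ is the flat Laplacian of $\frk a$ and $\partial_\alpha$ is the derivative along the vector dual to $\alpha$.
\end{Lem}
\begin{proof}
1) All metrics of constant non-zero curvature in a given dimension have the same complexification up to scale. So in case (a) we may work on the unit sphere in $\bb R^{2k+1}$, with $o$ the north pole. In the radial gauge $D=\nabla+\sqrt{-1}A$, where
$$A_{2k+1}=0,\qquad A_b=-\frac{x^a\gamma_{ab}}{1+x_{2k+1}}\quad(1\le a,b\le 2k)$$
and the $\gamma_{ab}$ are the hermitian generators of $\frk{so}(2k)$, cf. Ref. \cite{meng13}. This field has zero divergence and annihilates functions of $x_{2k+1}$.

By the branching rule our representation stays irreducible under $\frk{so}(2k-1)$. Hence $\sum_b\gamma_{1b}^2$, a difference of two Casimir operators, is a scalar. The Casimir operator $\sum_{a<b}\gamma_{ab}^2$ equals $kQ$, so rotational invariance gives the quadratic relation of Ref. \cite{meng07},
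$$\sum_b(\gamma_{ab}\gamma_{a'b}+\gamma_{a'b}\gamma_{ab})=2Q\,\delta_{aa'} .$$
Therefore $\sum_bA_b^2=Q(1-x_{2k+1})/(1+x_{2k+1})=Q\tan^2(\alpha/2)$.

In case (b) the formula is known \cite{Shimeno}; we recall why it holds. Let $F$ be the curvature and $v$ a unit vector in the root space of $\alpha$. Integrating $F$ along a Jacobi field, one finds that the connection form at $\exp H$ takes the value $F(H,v)\tan(\alpha(H)/2)/\alpha(H)$ on the parallel translate of $v$. The complex structure maps $\frk a_i$ onto the sum of the long root spaces, which are lines. So the square of the connection form is $-\mu^2\sum\la\alpha,\alpha\ra\tan^2(\alpha/2)$, summed over the positive long roots. The dual vector field is invariant and tangent to the isotropy orbits, so it has zero divergence and annihilates invariant functions. A Lorentzian surface has the same complexification as a $2$-sphere.

2) The Hadamard series of $\Box$ on $M_0$ is $1$. Indeed, on a plane wave $J$ depends only on the null coordinate of the wave fronts, and $\Box$ annihilates such functions \cite{Gunther65}. On the other factors, part 1) and induction show that the $w_i$ are invariant scalars. Conjugation by $\prod_{\alpha>0}(\sin\alpha)^{m_\alpha/2}$ turns the radial part of $\Box$ into
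$$\Box_{\frk a}+\la\rho,\rho\ra-\sum_{\alpha>0}\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)}4\,\frac{\la\alpha,\alpha\ra}{\sin^2\alpha},$$
see Ref. \cite{HS}. The same identity holds on the tangent space, with $\alpha$ in place of $\sin\alpha$ and without $\la\rho,\rho\ra$. Since $J=\prod_{\alpha>0}(\sin\alpha/\alpha)^{m_\alpha}$, Eq. (\ref{transport}) takes the stated form.
\end{proof}

For a positive root $\alpha$ such that $2\alpha$ is not a root, define $\lambda_\alpha$ and, up to sign, $\nu_\alpha$ by
\begin{equation}\label{indices}
\lambda_\alpha=\frac{m_\alpha+m_{\alpha/2}-1}2,\qquad \nu_\alpha^2=\Big(\frac{m_\alpha-1}2\Big)^2+4Q_\alpha .
\end{equation}
All our necessary conditions come from the next lemma. Its method, the study of the poles of the Hadamard coefficients, is familiar from flat space, cf. Ref. \cite{CFV}.

\begin{Lem}\label{walls}
Suppose that $L$ is a Huygens operator.

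1) If $\dim\frk a\ge2$, then $c=c_0$.

2) Let $\alpha$ be as in Eq. (\ref{indices}). Let $H_0\in\frk a_{\bb C}$ be a null vector such that $\beta(H_0)\notin\pi\bb Z$ for all roots $\beta$ not proportional to $\alpha$. If $\alpha(H_0)=\pi$, then $\nu_\alpha\in\{\pm\frac12,\pm\frac32,\ldots,\pm(j-\frac12)\}$. If $\alpha(H_0)=2\pi$, then $\lambda_\alpha$ lies in this set.
\end{Lem}
\begin{proof}
By Proposition \ref{criterion}, $w_j$ vanishes near $0$ on every null line of $\frk a_{\bb C}$, and so do its analytic continuations along that line. The recursion reads
\begin{equation}\label{integral}
s^iw_i(sH)=\int_0^s\tilde s^{\,i-1}(Tw_{i-1})(\tilde sH)\,d\tilde s .
\end{equation}
By induction, it continues $w_i(sH)$, holomorphically in $s$ and $H$, along any path from $0$ in the $s$-plane on which no root takes a value in $\pi\bb Z$ for $s\neq0$.

1) A root is not isotropic, so it does not vanish identically on any component of the null quadric. Take a null vector on which no root vanishes, and multiply it by a phase so that no root is real on it. On a small open cone around this vector the $w_i$ are holomorphic, and $\Omega\to0$ at infinity.

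We claim that $w_i\to(c-c_0)^i/i!$ at infinity in smaller cones. If this holds for $i-1$, then the derivatives of $w_{i-1}$ tend to zero by Cauchy's estimates. So $Tw_{i-1}\to(c-c_0)^i/(i-1)!$, and Eq. (\ref{integral}) gives the claim for $i$. Taking $i=j$ we get $c=c_0$.

2) Put $\theta=\alpha(H_0)$ and $\epsilon=\theta-\alpha(H)$. Let $\nu=\nu_\alpha$ if $\theta=\pi$, and $\nu=\lambda_\alpha$ if $\theta=2\pi$. Near $H_0$ the only singular coefficient of $T$ is $\Omega$. Collecting the terms of $\alpha$ and $\alpha/2$, we find
$$\Omega=\la\alpha,\alpha\ra\big(\tfrac14-\nu^2\big)\epsilon^{-2}+\mbox{holomorphic}.$$
Continue the $w_i$ along a path from $s=0$ to $s=1$ which is as above for $H=H_0$, except at its end point, and which ends with a real segment. We claim that
\begin{equation}\label{pole}
w_i=C_i\epsilon^{-i}+o(|\epsilon|^{-i}),\qquad C_0=1,\quad C_i=\frac{\la\alpha,\alpha\ra}{i\theta}\Big(\big(i-\tfrac12\big)^2-\nu^2\Big)C_{i-1},
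\end{equation}
as $H\to H_0$ in any sector $|\arg\epsilon|\le\vartheta<\pi/2$.

Assume this for $i-1$. Cauchy's estimates on balls of radius comparable to $|\epsilon|$ give
$$Tw_{i-1}=\la\alpha,\alpha\ra\big(i(i-1)+\tfrac14-\nu^2\big)C_{i-1}\,\epsilon^{-i-1}+o(|\epsilon|^{-i-1}).$$
Insert this in Eq. (\ref{integral}) with $s=1$. The part of the path before a real point $s_0<1$ contributes a bounded term. On $[s_0,1]$ we have $\epsilon(\tilde sH)=\epsilon(H)+(1-\tilde s)\alpha(H)$. This stays in a slightly larger sector, and its modulus is comparable to $|\epsilon(H)|+1-\tilde s$. Integrating, and taking $s_0$ close to $1$, we obtain Eq. (\ref{pole}) for $i$.

Since $w_j(sH_0)=0$, we must have $C_j=0$, which is the assertion.
\end{proof}

\section{The rank one factors}\label{rankone}
For a semisimple factor of rank one with positive long root $\alpha$, write
$$\la\alpha,\alpha\ra=4\kappa,\qquad\lambda=\lambda_\alpha,\qquad\nu=\nu_\alpha,\qquad x=\cos^2\frac\alpha2=\cos^2\sqrt{\kappa\Gamma}.$$
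Then $2\lambda+2$ is the dimension, and $4\kappa$ is the sectional curvature of largest modulus. Without charge, $\nu=\lambda$ in constant curvature, while $\nu=0$, $1$, $3$ for the complex, quaternionic and octonionic spaces. A monopole of type (a) has $\nu=2|\mu|+k-1$, and one of type (b) has $\nu=2\mu$.

For arbitrary numbers $\lambda$ and $\nu$, let
$$X_\nu=4\big(x\partial_x^2+(\nu+1)\partial_x\big),\qquad S=2x\partial_x+\lambda+\nu+1,\qquad \mathcal C(\lambda,\nu)=X_\nu-S^2 .$$
These operators come from the conformal algebra of Ref. \cite{meng13}. The quantum version of $r\pi^2+Q/r$ acts on functions of $x=(r+x_{2k+1})/2$ as $-\frac14x^{|\mu|}X_\nu x^{-|\mu|}$, and $S$ is a shifted dilation. Finally, put
$$I_j=\{1-j,\;3-j,\;\ldots,\;j-1\}.$$

\begin{Lem}\label{key}
1) On a rank one factor, with $c_0$ the constant (\ref{c0}) of that factor and $p=\frac\nu2-\frac{m_\alpha-1}4$, we have
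$$(g^{ab}D_aD_b+c_0)\big(x^pf(x)\big)=\kappa\,x^p\,\mathcal C(\lambda,\nu)f .$$

2) We have $\partial_x\,\mathcal C(\lambda,\nu)=\mathcal C(\lambda+1,\nu+1)\,\partial_x$ and $\mathcal C(\lambda,\frac12)\,x^{-1/2}=x^{-1/2}\,\mathcal C(\lambda,-\frac12)$. The substitution $x=(2y-1)^2$ turns $4\,\mathcal C(\lambda,-\frac12)$ into the operator $\mathcal C(\lambda,\lambda)$ in the variable $y$.

3) Suppose that $\lambda_1+\lambda_2+1=j$ is a positive integer. Let $f$ be as in Lemma \ref{gauss}, with
$$a=\tfrac12(j+1+\nu_2+\nu_1),\qquad b=\tfrac12(j+1+\nu_2-\nu_1),$$
and let
\begin{equation}\label{Phi}
\Phi(x_1,x_2)=x_1^{-a}f\big(1-x_2/x_1\big).
\end{equation}
With the operators of index $i$ acting on $x_i$, both $X_{\nu_1}-X_{\nu_2}$ and $\mathcal C(\lambda_1,\nu_1)-\mathcal C(\lambda_2,\nu_2)$ annihilate $\Phi$. The logarithmic term of $\Phi$ vanishes if and only if $\nu_2+\nu_1$ or $\nu_2-\nu_1$ lies in $I_j$.
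\end{Lem}
\begin{proof}
1) Let $\nu_0=(m_\alpha-1)/2$. In the variable $x$, the radial part of $\Box-\la\rho,\rho\ra$ is $\kappa\,\mathcal C(\lambda,\nu_0)$. By Lemma \ref{radial} and Eq. (\ref{c0}), the monopole adds $-4\kappa Q/x$. Now conjugate by $x^p$ and use $4p(p+\nu_0)=\nu^2-\nu_0^2=4Q$.

2) These are classical properties of the Jacobi operator \cite{Koornwinder}. Each follows at once from
\begin{equation}\label{Cexplicit}
\mathcal C(\lambda,\nu)=4x(1-x)\partial_x^2+4\big(\nu+1-(\lambda+\nu+2)x\big)\partial_x-(\lambda+\nu+1)^2 .
\end{equation}

3) The function $\Phi$ is homogeneous of degree $-a$, so $(S_1+S_2)\Phi=0$ and hence $(S_1^2-S_2^2)\Phi=0$. With $t=x_2/x_1$,
$$(X_{\nu_2}-X_{\nu_1})\big(x_1^{-a}t^p\big)=4x_1^{-a-1}\big(p(p+\nu_2)t^{p-1}-(p+a)(p+b)t^p\big).$$
This is the hypergeometric operator in $t$ with parameters $(a,b;\nu_2+1)$. In the variable $z=1-t$ the third parameter becomes $a+b-\nu_2=j+1$, so we arrive at Eq. (\ref{hyper}). The last assertion follows from Lemma \ref{gauss}.
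\end{proof}

\section{Hadamard's problem for symmetric space-times}\label{classification}
We are ready for the classification. When $M=M_1\times M_2$ is a product of two semisimple rank one factors, their data are written $\kappa_i$, $\lambda_i$, $\nu_i$. Either factor may be the Lorentzian one. Note that then $\lambda_1+\lambda_2+1=j$.

\begin{Thm}\label{main}
Let $M$ be a Lorentzian locally symmetric space of dimension $2j+2\ge4$, with a monopole on each semisimple factor, and let $c$ be a constant. Then $L=g^{ab}D_aD_b+c$ is a Huygens operator if and only if one of the following holds.

1) $M$ has constant curvature $4\kappa\neq0$, and $c=c_0+\kappa(\nu+\ell)^2$ for some $\ell\in I_j$.

2) All root multiplicities are even, and $c=c_0$.

3) $M=M_1\times M_2$ with even-dimensional rank one factors, $\kappa_2=-\kappa_1$, $c=c_0$, and one of the numbers $\nu_2\pm\nu_1$ lies in $I_j$.

4) $M=M_1\times M_2$ with even-dimensional rank one factors, $\kappa_2=-4\kappa_1$, $c=c_0$, $\nu_2=\pm(m+\frac12)$ for an integer $0\le m<j$, and one of the numbers $\lambda_2-m\pm\nu_1$ lies in $I_{j-m}$.
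\end{Thm}

The uncharged operators in 1) and the operators in 2) are essentially known; see the references in the introduction. For $N=4$, item 4) gives non-self-adjoint operators on a product of two surfaces, the phenomenon discovered in Ref. \cite{CM}. Before giving the proof, we spell out the theorem for zero charge.

\begin{Cor}\label{uncharged}
Let $M$ be a Lorentzian locally symmetric space of dimension at least four which has an odd root multiplicity and is not of constant curvature. Then $\Box+c$ is a Huygens operator if and only if $c=c_0$ and $M$ is locally homothetic to $\AdS_{2q}\times P$ or to its dual, the product of de Sitter space with the non-compact dual of $P$. Here $\AdS_{2q}$ has curvature $-4$, and $P$ is one of
$$\mathrm S^{2n},\qquad\bb{CP}^{2n+1},\qquad\bb{HP}^n,\qquad\bb{OP}^2$$
with maximal sectional curvature $4$.
\end{Cor}
\begin{proof}
Without charge, $\nu$ is an integer on an even-dimensional rank one space, so 4) cannot occur. In 3), let $M_1$ be the Lorentzian factor. Then $\nu_1=\lambda_1$ and $0\le\nu_2\le\lambda_2$, so $|\nu_2\pm\nu_1|\le j-1$. The condition therefore says that $\lambda_2-\nu_2$ is even. This excludes only the complex spaces of even complex dimension.
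\end{proof}

\subsection{Proof of Theorem \ref{main}}
All points of $M$ are equivalent up to gauge transformations, so it suffices to work at one point $o$. We distinguish four cases.

\vskip 5pt
\underline{Case 1}. $\dim\frk a=1$.

Here $M$ has constant non-zero curvature and $\lambda=j$. By part 1) of Lemma \ref{key} and Eq. (\ref{Cexplicit}), the equation $L(x^pf)=0$ is Eq. (\ref{hyper}) in the variable $z=1-x$, with
$$a+b=j+1+\nu,\qquad (a-b)^2=(c-c_0)/\kappa .$$
Since $z/\Gamma$ is analytic and non-zero at $o$, Lemma \ref{gauss} provides an elementary solution. It has no logarithmic term exactly when 1) holds.

\vskip 5pt
In the remaining cases $\dim\frk a\ge2$. By part 1) of Lemma \ref{walls} we may then assume that $c=c_0$.

\vskip 5pt
\underline{Case 2}. All multiplicities are even.

Then all monopoles are trivial. On a Riemannian symmetric space of non-compact type with even multiplicities, the inverse Abel transform is a differential operator on the regular part of the Cartan subspace \cite{CV, OP}. If the space has dimension $n$ and rank $r$, the heat kernel of $\Box+c_0$ is obtained by applying this operator to $t^{-r/2}e^{-\Gamma/4t}$. So the Hadamard series is a polynomial in $t$ of degree at most $(n-r)/2$. In rank one the operator is a power of $\partial_x$ up to a constant, and the bound improves by one.

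The recursion of Lemma \ref{radial} depends only on the complexified root data, so the same bounds hold for the compact and the Lorentzian factors. Hence the Hadamard series of $L$ has degree at most
$$\tfrac12(N-\dim\frk a)-\#\{\mbox{semisimple factors of rank one}\}.$$
Now $N-\dim\frk a=\sum_{\alpha>0} m_\alpha$ is even. So either $\dim\frk a\ge4$, or $\dim\frk a=2$ and there is a rank one factor. Either way the degree is at most $j-1$. Thus $w_j=0$ and $L$ is a Huygens operator.

\vskip 5pt
\underline{Case 3}. Some $m_\alpha$ is odd, and $M$ is not a product of two semisimple rank one factors.

By (\ref{araki}), $2\alpha$ is not a root and $\lambda_\alpha$ is an integer. The null vectors $H$ with $\alpha(H)=2\pi$ form a translate of the non-degenerate affine quadric
$$\{H'\in\ker\alpha:\ \la H',H'\ra=-4\pi^2/\la\alpha,\alpha\ra\}.$$
If $\dim\frk a\ge3$, this quadric is connected and lies in no affine hyperplane of $\ker\alpha$. So every root not proportional to $\alpha$ is non-constant on it. If $\dim\frk a=2$, then $M$ is the product of a line and a rank one factor, and there is no such root. In both situations we can choose $H_0$ as in part 2) of Lemma \ref{walls}, with $\alpha(H_0)=2\pi$. Since $\lambda_\alpha$ is an integer, $L$ is not a Huygens operator.

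\vskip 5pt
\underline{Case 4}. Some multiplicity is odd, and $M=M_1\times M_2$ with semisimple rank one factors.

By (\ref{araki}) one factor has even dimension, hence both do. So $\lambda_1$ and $\lambda_2$ are integers. On a null line of $\frk a_{\bb C}$ the long roots satisfy $\alpha_2=\eta\alpha_1$, where $\eta^2=-\kappa_2/\kappa_1$.

Suppose that $L$ is a Huygens operator. At the point of this line where $\alpha_1=2\pi$, the conclusion of part 2) of Lemma \ref{walls} fails. So its hypothesis fails, which means that $2\eta\in\bb Z$. By symmetry $2/\eta\in\bb Z$. After renumbering the factors, we have $\kappa_2=-\kappa_1$ or $\kappa_2=-4\kappa_1$. In the latter case the lemma applies at the point where $\alpha_2=\pi$ and $\alpha_1=\pm\pi/2$. Choosing the sign of $\nu_2$, we get $\nu_2=m+\frac12$ with $0\le m<j$.

It remains to decide these two situations. Let $\Gamma_i$, $x_i$, $p_i$ refer to $M_i$, so that $\Gamma=\Gamma_1+\Gamma_2$. Put $y=\cos^2\sqrt{-\kappa_1\Gamma_2}$. The function $\cos^2\sqrt{\zeta}$ has non-zero derivative at $\zeta=0$, so $\sigma=1-y/x_1$ is $\Gamma$ times a non-vanishing analytic function.

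If $\kappa_2=-\kappa_1$, then $x_2=y$. By Lemma \ref{key}, $x_1^{p_1}x_2^{p_2}\Phi(x_1,x_2)$ is an elementary solution. It has no logarithmic term exactly when 3) holds.

If $\kappa_2=-4\kappa_1$ and $\nu_2=m+\frac12$, then $x_2=(2y-1)^2$. After conjugation by $x_1^{p_1}x_2^{p_2}$, the operator $L$ acts as
$$\kappa_1\big(\mathcal C(\lambda_1,\nu_1)-4\,\mathcal C(\lambda_2,m+\tfrac12)\big).$$
Let $\Phi(x_1,y)$ be the function (\ref{Phi}) for the pairs $(\lambda_1,\nu_1)$ and $(\lambda_2-m,\lambda_2-m)$. It has a pole of order $j-m\ge1$ along $\sigma=0$. By part 2) of Lemma \ref{key}, $L$ annihilates
$$x_1^{p_1}x_2^{p_2}\,\partial_{x_2}^m\Big(\frac{\Phi(x_1,y)}{2y-1}\Big).$$
The pole now has order $j$, with leading coefficient non-zero at $o$, so this is an elementary solution.

Write the coefficient of the logarithm in $\Phi$ as $x_1^{-a}Z(1-y/x_1)$. The elementary solution has no logarithmic term if and only if $Z(1-y/x_1)/(2y-1)$ is a polynomial in $x_2$ of degree less than $m$ for each $x_1$ near $1$. If so, $Z$ is a polynomial which vanishes at $1-1/(2x_1)$ for all such $x_1$, hence $Z=0$. Therefore $L$ is a Huygens operator if and only if $Z=0$. By part 3) of Lemma \ref{key} this is the condition in 4). \qed

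\begin{rmk}
On $\AdS_2\times\bb{CP}^3$ we have $j=3$. At the base point, the Hadamard series of the two factors are
$$1-\tfrac13t+\tfrac7{30}t^2-\tfrac{31}{126}t^3+\cdots\qquad\mbox{and}\qquad 1-t+\tfrac12t^2+\tfrac{407}{630}t^3+\cdots .$$
Neither terminates, but the coefficient of $t^3$ in their product is zero, as the theorem predicts.
\end{rmk}

\begin{rmk}
On $\AdS_{n+1}\times\bb{CP}^n$, normalized as in Corollary \ref{uncharged}, both $c_0$ and the scalar curvature vanish. So for odd $n$ the plain wave operator $\Box$, which here coincides with the conformally invariant one, is a Huygens operator. For even $n$ the total dimension is odd. The metric is not conformally flat when $n\ge3$.
\end{rmk}

\begin{rmk}
The product $\AdS_{2q}\times\mathrm S^{2k}$ is conformal to $\bb R^{1,2q-2}\times\bb R^{2k+1}_*$. So item 3) applies to the Minkowski wave operator coupled to the generalized Dirac monopole and to the potential $Q/r^2$ of the quantum MICZ-Kepler problem. It is a Huygens operator exactly when $\mu$ is an integer and $|\mu|<q$.
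\end{rmk}

\section{Huygens operators over Kepler cones}
So far only three generators of the conformal algebra have appeared, namely $X$, $S$ and $x$. We now use the others to deform the examples $\AdS_2\times P$.

Let $V$ be a simple euclidean Jordan algebra with identity $e$, rank $n+1\ge2$ and even degree $\delta$, cf. Ref. \cite{FK}. Its Kepler cone \cite{meng09} consists of the elements $\xi$ with
$$\xi^2=(\tr\xi)\,\xi,\qquad\tr\xi>0 .$$
It is the cone over the manifold $P$ of primitive idempotents. We give $P$ one half of the metric induced by the trace form. Then $P$ is a compact rank one symmetric space of dimension $n\delta$, with $\kappa=1$ and $\nu=\delta/2-1$. Put $\varrho=\delta(n+1)/2-1$.

For $A\in V$ and $\omega\in P$, let $Y_A(\omega)=\tr(A\omega)$. If $A\in P$, then $Y_A$ is the squared cosine of the distance from $A$. We have
\begin{equation}\label{jordan}
\nabla Y_A\cdot\nabla Y_B=4(Y_{AB}-Y_AY_B),\qquad\Delta_PY_A=-4(1+\varrho)Y_A+2\delta\,\tr A .
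\end{equation}
Indeed, if $A'$ is the component of $A$ in the Peirce $\frac12$-space of $\omega$, then $|\nabla Y_A|^2=2\,\tr A'^2$ and $Y_{A^2}=Y_A^2+\frac12\tr A'^2$. The second identity follows from Eq. (\ref{Cexplicit}) when $A\in P$, and then by linearity for all $A$.

For an arbitrary analytic curve $R(u)$ in $V$, consider on $\bb R^2\times P$ the metric
\begin{equation}\label{wave}
\fbox{$g_R=2\,du\,dv+\big(Y_{R(u)}-4v^2\big)\,du^2+g_P$}
\end{equation}
and the self-adjoint operator
\begin{equation}\label{LR}
\fbox{$L_R=\Box+1-\varrho^2=2\partial_u\partial_v+\partial_v\big(4v^2-Y_{R(u)}\big)\partial_v+\Delta_P+1-\varrho^2$}\,.
\end{equation}
For $R=0$ this is $\Box+c_0$ on $\AdS_2\times P$. We denote by $R_0$ the trace-free part of $R$.

\begin{Thm}\label{deform}
1) $L_R$ is a Huygens operator if and only if $(n-1)\delta$ is divisible by $4$.

2) Let $n\ge2$. The local conformal class of $g_R$ determines $R_0(u)\,du^2$, up to a change of the parameter $u$ and an isometry of $P$. The metric $g_R$ is never conformal to a plane wave. If $R_0\ne0$, it is not conformal to a locally symmetric space.
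\end{Thm}
\begin{proof}
1) Take any point $o=(u_0,v_0,\omega_0)$, and shift $u$ so that $u_0=0$. We need three auxiliary curves.

First, let $K(u)\in V$ solve the Riccati equation $\dot K+K^2=R$. This is the flow of a time-dependent element of the conformal algebra of $V$. We take $K=e/u+K_1$, where $K_1=O(u)$ is the analytic solution of
$$K_1(u)=u\int_0^1s^2(R-K_1^2)(su)\,ds .$$
Next, let $\dot\xi=-2K\xi$, with $u^2\xi=\omega_0+O(u^2)$. The multiplication operators belong to the structure algebra of $V$, so $\xi$ stays in the Kepler cone. Put $\tau=\tr\xi=u^{-2}+O(1)$. Finally, let $\dot\phi=-\tau$, with $\phi=u^{-1}-2v_0+O(u)$.

Now define
$$y=2v+Y_K,\qquad x_1=\phi y,\qquad x_2=Y_\xi .$$
From Eq. (\ref{jordan}) and the equations for $K$ and $\xi$ we get
\begin{equation}\label{products}
\left\{\begin{array}{lll}
|dy|^2=4y(y-2Y_K),& dy\cdot dx_2=-4Y_Kx_2,& |dx_2|^2=4x_2(\tau-x_2),\\[2pt]
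du\cdot dy=2,& du\cdot dx_2=0,& |du|^2=\Box u=0,
\end{array}\right.
\end{equation}
as well as
$$\Box y=8y-(12+4\varrho)Y_K+2\delta\,\tr K,\qquad\Box x_2=-4(1+\varrho)x_2+2\delta\tau .$$
Consider a monomial $\Psi=h(u)\,x_1^px_2^q$. These formulas give
\begin{align*}
\frac{L_R\Psi}{\Psi}={}&(2p+1)^2-(2q+\varrho)^2-4p\,(2p+2q+1+\varrho)\frac{Y_K}y\\
&+\frac{4p}y\Big(\frac{\dot h}h+\frac\delta2\,\tr K\Big)+4\tau\Big(\frac{q(q+\nu)}{x_2}-\frac{p^2}{x_1}\Big).
\end{align*}
The first line vanishes when $p+q=-(1+\varrho)/2$. Choose $h$ with $\dot h/h=-\frac\delta2\tr K$. A second order operator in $x_2/x_1$ is determined by its action on powers. So for every function $\Phi(x_1,x_2)$ which is homogeneous of degree $-(1+\varrho)/2$,
$$L_R(h\Phi)=\tau h\,(X_\nu-X_0)\Phi,$$
where $X_0$ acts on $x_1$ and $X_\nu$ acts on $x_2$.

Let $\Phi$ be the function (\ref{Phi}) with $(\lambda_1,\nu_1)=(0,0)$ and with $(\lambda_2,\nu_2)$ the data of $P$. Then $j=n\delta/2$ and $a=b=(1+\varrho)/2$, so $L_R(h\Phi)=0$.

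We claim that $h\Phi$ is an elementary solution at $o$. Since $\tr e=n+1$, the function $u^{1+\varrho}h$ is analytic and non-zero at $u=0$. The functions
$$u^2x_1=1+2u(v-v_0)+O(u^2),\qquad u^2x_2=\cos^2\mathrm{dist}(\omega,\omega_0)+O(u^2)$$
are analytic too. Hence $hx_1^{-a}$ is analytic and non-zero at $o$, and $\sigma=\log(x_1/x_2)$ has a non-degenerate critical point at $o$ with value zero. By Eq. (\ref{products}),
$$|d\sigma|^2=4\tau\Big(\frac1{x_2}-\frac1{x_1}\Big)=4\chi\sigma,\qquad\mbox{with $\chi$ analytic and }\chi(o)=1 .$$
So half the Hessian of $\sigma$ at $o$ is an invertible idempotent, that is, the identity. The gradient lines of $\sigma$ inside $\{\sigma=0\}$ are null geodesics up to parametrization, and they tend to $o$. Thus $\Gamma$ vanishes on $\{\sigma=0\}$. As $\Gamma$ and $\sigma$ have the same non-degenerate indefinite quadratic part, $\Gamma/\sigma$ is analytic and equal to $1$ at $o$. This proves the claim.

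By Lemma \ref{gauss}, there is no logarithmic term exactly when $a=\delta(n+1)/4$ lies in $\{1,\ldots,n\delta/2\}$. Since $\delta$ is even, this means that $4$ divides $(n-1)\delta$.

2) In the natural null coframe, the curvature of $g_R$ is that of $\AdS_2\times P$ plus a term built from $du^2$ and the Hessian of $Y_{R(u)}$ on $P$. That term does not contribute to the squared norm of the Weyl tensor. So this norm is the same constant as for the product of a hyperbolic plane with $P$. The constant is positive, because $P$ is not of constant curvature.

For a plane wave the norm is zero, so $g_R$ is not conformal to one. Moreover, a conformal map from $g_R$ to a locally symmetric metric is a homothety, and one from $g_R$ to $g_{R'}$ is an isometry.

The Ricci endomorphism of $g_R$ is a positive constant on $TP$. On the span of $\partial_u$ and $\partial_v$ it is $-4$ plus the nilpotent term given by $-\frac12\Delta_PY_{R(u)}\,du^2$. If $R_0\ne0$, this term is not parallel along $P$, so $g_R$ is not locally symmetric.

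An isometry from $g_R$ to $g_{R'}$ preserves these two generalized eigenspaces. So it is the product of a map $(u,v)\mapsto(u',v')$ and an isometry $\psi$ of $P$. In Eq. (\ref{wave}), compare the terms which are not constant on $P$. We get $(Y_{R'_0(u')}\circ\psi)\,du'^2=Y_{R_0(u)}\,du^2$, as asserted.
\end{proof}

The complex hermitian matrices of even size at least four give Huygens operators in dimensions $8,12,16,\ldots$. The quaternionic ones of size at least three give dimensions $10,14,18,\ldots$, and the exceptional Jordan algebra gives dimension $18$. So each even dimension from eight on carries an infinite-dimensional family of such operators.

\vskip 5pt
It would be interesting to know whether the examples $\AdS_{2q}\times P$ with $q\ge2$ can be deformed in a similar way. A scalar-flat deformation of $\AdS_4\times\bb{CP}^3$ would be of particular interest, since it could give a non-symmetric example for the conformally invariant wave equation.

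\end{document}
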